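# A complete bi-Lipschitz invariant for the Gromov–Wasserstein distance between networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an invariant of finite measure networks that bounds the Gromov–Wasserstein distance from above as well as from below. Edge weights may be asymmetric and signed, and node masses are arbitrary. For each exponent $1\le p<\infty$, the two bounds differ by a factor polynomial in the number of nodes of the *smaller* network. For $p=2$ the invariant takes values in a Hilbert space. It is computed deterministically from minimum cuts and graph canonization, hence in quasi-polynomial time. As a consequence, approximating the Gromov–Wasserstein distance within a fixed polynomial factor is polynomial-time equivalent to graph isomorphism.

## 1 Introduction

### 1.1 Motivation and related literature

Chowdhury and Mémoli [CM19] extended the Gromov–Wasserstein (GW) distance of [Mém11, Stu12] to directed, weighted networks with a probability measure on their nodes. Their motivating problem was to find, in a database, a network close to a given query. Since the distance is hard to compute, they proposed comparing *stable invariants*, which are summaries of individual networks that vary in a Lipschitz manner with the network.

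Such comparisons certify that two networks are far apart, but they cannot certify that two networks are close. The lower bounds of [CM19] vanish on some non-isomorphic pairs [MN22], and so do their Weisfeiler–Lehman refinements [CLM+22]. This leaves a basic question: is there a stable invariant that also bounds the distance from above, and how hard is it to compute?

Any such invariant decides graph isomorphism, so the realistic target is the quasi-polynomial time of Babai's algorithms [Bab16, Bab19]. Those algorithms handle exact data only, and their output need not change continuously with the input. Handling perturbations can be much harder. Computing the GW distance is NP-hard [BGP26], and there is conditional evidence against constant-factor approximation of the related graph edit distance [OWWZ14]. The approximation schemes for quadratic assignment in [AFK02, DGNN26] have additive error, so they say little about nearby networks.

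Bi-Lipschitz invariants have been studied mainly for quotients of Euclidean space, such as $n\times n$ matrices modulo relabeling. These quotients embed in Hilbert space [Eri18]. For a finite group $G$, the general distortion bound recorded in [BDM+25] is $O(|G|^{5/2}\log^{1/2}|G|)$, which is superexponential in $n$ for relabelings. For networks, evaluating the embedding behind that bound requires solving quadratic assignment problems. Dym and Gortler [DG22] give efficient invariants that separate generic weighted graphs. Zava [Zav23] studies embeddings of finite metric spaces under the Gromov–Hausdorff distance.

The GW distance adds a further difficulty. Nodes can split or merge, and a very light node can be moved very far at small cost. Nearby networks therefore need not have the same number of nodes, or comparable masses and weights.

### 1.2 Contributions

For each $1\le p<\infty$ we define one map $\Phi$ from finite measure networks to a Banach space. Our main result, Theorem 5, states that
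$$C^{-1}n^{-6}\,\|\Phi(X)-\Phi(Y)\|\ \le\ d_{\mathcal N,p}(X,Y)\ \le\ C\,n^{13-9/p}\,\|\Phi(X)-\Phi(Y)\|,$$
where $n=\min(|X|,|Y|)$ and $C$ depends only on $p$. The constants do not involve the masses, the weights, or the size of the larger network. For $p=2$, this embeds all measure networks with at most $n$ nodes into Hilbert space with polynomial distortion.

Theorem 13 shows that computing $\Phi$ reduces in polynomial time to computing any complete invariant of ordinary graphs. It also produces a coupling whose distortion is within a factor $Cn^{7+3/p}$ of the optimum, in time $\exp((\log n)^{O(1)})$ times a polynomial in the input length. We know of no earlier polynomial distortion bound for networks with arbitrary masses, and of no earlier subexponential algorithm with a multiplicative guarantee for them.

The construction rests on two ideas.

- Nodes are clustered according to the mass that must be deleted to disconnect them. This gives an exact equivalence relation that light nodes are unlikely to disturb.
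- Weights between clusters are recorded by their *ranks* in the global weight distribution. The errors are then summable over all scales when $p>1$. The weights themselves are recovered from the Second Lower Bound of [CM19].

Several ingredients come from earlier work. Rounding with random offsets is a standard hashing device [Cha02], and combining features across scales goes back to [Ass83]. Our distance between nodes is a version of the neighborhood distance for graphons [Lov12]. The clustering is related to robust single linkage [CDKL14] and its stable relatives [RS20], and Lemma 1(b) is an analogue of the Gomory–Hu inequality [GH61].

### 1.3 Organization of the paper

§2 associates a tree of clusters to a network at each scale. §3 defines the invariant and proves the two-sided bound. §4 treats computation, and §5 discusses limitations.

### 1.4 Notation and basic terminology

Fix $p\in[1,\infty)$. The letter $C$ denotes positive constants that depend only on $p$ and may change between occurrences.

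A *network* is a triple $(X,\omega_X,\mu_X)$, where $X$ is a finite set, $\omega_X:X^2\to\mathbb R$ is arbitrary, and $\mu_X$ is a fully supported probability measure. We drop subscripts when only one network is involved. Auxiliary networks in proofs may have nodes of mass zero. For a coupling $\pi$ of $\mu_X$ and $\mu_Y$, set
$$\operatorname{dis}_p(\pi)=\|\omega_X-\omega_Y\|_{L^p(\pi\otimes\pi)},\qquad d_{\mathcal N,p}(X,Y)=\tfrac12\min_\pi\operatorname{dis}_p(\pi).$$
Distortion is subadditive under gluing of couplings. The function $d_{\mathcal N,p}$ is a pseudometric that vanishes exactly on weakly isomorphic pairs [CM19].

The distribution function and quantile function of the weights are
$$F_X(t)=\mu_X^{\otimes2}(\omega_X\le t),\qquad Q_X(r)=\min\{t:F_X(t)\ge r\}\quad(0<r\le1).$$
All quantiles below follow this convention. The Second Lower Bound of [CM19] states that
$$\operatorname{SLB}(X,Y):=\|Q_X-Q_Y\|_{L^p(0,1)}\le 2\,d_{\mathcal N,p}(X,Y).\tag{SLB}$$

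A *scale* is an element of $\mathbb D=\{2^i:i\in\mathbb Z\}$. The one-node network of weight zero is denoted by $N_1(0)$. A network $Z$ is a *splitting* of $X$ if there is a surjection $g:Z\to X$ with $g_*\mu_Z=\mu_X$ and $\omega_Z=g^*\omega_X$.

## 2 The cluster structure of measure networks

### 2.1 Profiles and connectivity

**Definition 1 (Profile distance).** The *profile* of a node $x$ is the pair $(\omega(x,\cdot),\omega(\cdot,x))\in L^p(\mu)\oplus_pL^p(\mu)$. The distance between profiles defines a pseudometric $\rho$ on $X$:
$$\rho(x,x')^p=\sum_y\mu(y)\Big(|\omega(x,y)-\omega(x',y)|^p+|\omega(y,x)-\omega(y,x')|^p\Big).$$
Diameters and closed balls $B(x,R)$ refer to $\rho$.

**Definition 2 (Connectivity).** An *$R$-chain* from $x$ to $x'$ is a sequence of nodes $y_0,\dots,y_k$, with $k\ge0$, such that
$$\rho(x,y_0)\le R,\qquad \rho(y_{i-1},y_i)\le2R\ \ (1\le i\le k),\qquad \rho(y_k,x')\le R.$$
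Let $\kappa_R(x,x')$ be the least mass of a set of nodes that meets every $R$-chain from $x$ to $x'$.

**Lemma 1.** *The function $\kappa_R$ is symmetric and nondecreasing in $R$. Moreover:*

*(a) $\kappa_R(x,x')\le\kappa_R(x,x)=\mu(B(x,R))$.*

*(b) $\kappa_R(x,x'')\ge\min\{\kappa_R(x,x'),\kappa_R(x',x'')\}$.*

*(c) If $g:Z\to X$ is a splitting, then $\rho$ and $\kappa_R$ on $Z$ are the pullbacks of those on $X$.*

*Proof.* Symmetry and monotonicity are immediate. Every chain from $x$ starts in $B(x,R)$, and each point of this ball is by itself a chain from $x$ to $x$. This gives (a).

For (b), let $W$ have mass less than the right-hand side. Then some chain from $x$ to $x'$ and some chain from $x'$ to $x''$ avoid $W$. The end of the first and the start of the second both lie in $B(x',R)$. Their concatenation is therefore a chain from $x$ to $x''$ that avoids $W$.

In (c), the claim for $\rho$ follows from the definition. If $W\subseteq X$ meets all chains from $g(z)$ to $g(z')$, then $g^{-1}(W)$ meets all chains from $z$ to $z'$. Conversely, suppose that $W\subseteq Z$ meets all chains from $z$ to $z'$. The set $W'=\{x:g^{-1}(x)\subseteq W\}$ has no more mass than $W$. A chain from $g(z)$ to $g(z')$ that avoids $W'$ would lift to a chain that avoids $W$, so no such chain exists. ∎

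**Remark 2.** Ordinary single linkage does not suit the GW distance, because a node of arbitrarily small mass can join two heavy clusters. In Definition 2, such a node can be deleted at a cost equal to its mass.

### 2.2 The cluster tree

Fix a scale $\tau$ and offsets $s\in[1,2)$, $u\in[0,1)$. For each *level* $j\in\mathbb Z$, put
$$R_j=s2^j,\qquad m_j=(\tau/2^j)^p,\qquad \theta_j=(1+u)m_j .$$
At every level, moving mass $m_j$ through distance $R_j$ has $L^p$ cost comparable to $\tau$.

**Definition 3 (Clusters).** By Lemma 1, the condition $\kappa_{R_j}(x,x')>\theta_j$ is an equivalence relation on $\{x:\kappa_{R_j}(x,x)>\theta_j\}$. A *cluster of level $j$* is an equivalence class of mass greater than $\theta_j$. Clusters of different levels are regarded as distinct, even if they are equal as sets.

Each cluster of level $j$ lies in a unique cluster of level $j+1$, its *parent*. There are no clusters when $2^j\le\tau$, and $X$ is the only cluster when $2^j\ge\max(2\tau,\operatorname{diam}X)$. So the clusters form a tree. Its *leaves*, the clusters without children, are pairwise disjoint. A leaf meets a cluster exactly when it equals that cluster or descends from it.

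Let $K_j$ be the union of the clusters of level $j$, and let $j(x)=\min\{j:x\in K_j\}$. Define the *complexity* of the tree by
$$U=\sum_{j\in\mathbb Z}\frac{\mu(X\setminus K_j)}{m_j}.$$

The *critical numbers* of level $j$ are
$$\kappa_{R_j}(x,x')\quad\text{and}\quad \mu\{x'':\kappa_{R_j}(x,x'')\ge\kappa_{R_j}(x,x')\},\qquad x,x'\in X.$$
There are at most $2|X|^2$ of them. They do not depend on $u$, and they include the mass of every equivalence class at level $j$.

**Lemma 3.** *The following bounds hold.*

*(a) $U\le4|X|$.*

*(b) $\sum_x\mu(x)/m_{j(x)}\le2^pU$.*

*(c) Every cluster of level $j$ has diameter at most $C(1+U)2^j$.*

*Proof.* If $\mu(x)>\theta_j$, then $x\in K_j$. Hence $\mu(x)\le2m_{j(x)-1}$. In the expression
$$U=\sum_x\sum_{j<j(x)}\frac{\mu(x)}{m_j},$$
each inner sum is therefore at most $2\sum_{k\ge0}2^{-kp}\le4$. This proves (a). Keeping only the term $j=j(x)-1$ proves (b).

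For (c), scan the nodes in order of nondecreasing $j(x)$. Declare $x$ a *center* unless an earlier center lies within $2R_{j(x)}$ of it. Let $\Gamma$ be the set of centers. The balls $B_c=B(c,R_{j(c)})$, $c\in\Gamma$, are disjoint, and $\mu(B_c)>m_{j(c)}$ by Lemma 1(a).

Every $y\in B_c$ has $j(y)\ge j(c)$. Otherwise $y$ would lie within $2R_{j(y)}\le R_{j(c)}$ of a center scanned before $c$, and $c$ would not be a center. So each $B_c$ contributes at least $1$ to the sum in (b). Since also $\rho(x,\Gamma)\le4\cdot2^{j(x)}$, we obtain
$$|\Gamma|\le2^pU,\qquad \sum_x\mu(x)\rho(x,\Gamma)^p\le8^pU\tau^p.\tag{1}$$

Now let $x,x'$ lie in one cluster of level $j$, and write $R=R_j$. For each integer $k\ge1$ with $(2k+2)R<\rho(x,x')$, consider the shell
$$T_k=\{y:(2k-1)R<\rho(x,y)\le(2k+1)R\}.$$
It meets every $R$-chain from $x$ to $x'$, so $\mu(T_k)>m_j$. Each center lies within $R$ of at most three shells. A shell that is within $R$ of no center contributes at least $m_jR^p\ge\tau^p$ to the sum in (1). The number of shells is thus at most $(3\cdot2^p+8^p)U$, which proves (c). ∎

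### 2.3 Collapsing a network onto blocks

Let $L$ be a family of disjoint nonempty subsets of $X$. For $\lambda,\lambda'\in L$, let $\bar\omega(\lambda,\lambda')$ be the $\mu^{\otimes2}$-average of $\omega$ over $\lambda\times\lambda'$. Put $\hat\rho(x,\lambda)=\max_{z\in\lambda}\rho(x,z)$.

**Lemma 4.** *Let $\nu$ be a probability measure on $L$ with $\nu(\lambda)\le M\mu(\lambda)$ for all $\lambda$. Every coupling $\gamma$ between $(X,\omega,\mu)$ and $(L,\bar\omega,\nu)$ satisfies*
$$\operatorname{dis}_p(\gamma)\le(1+M^{1/p})\,\|\hat\rho\|_{L^p(\gamma)}.$$

*Proof.* Draw $(x,\lambda)$ from $\gamma$, and then draw $z$ from $\mu$ conditioned on $\lambda$. The law of $z$ is at most $M\mu$. Let $(x',\lambda',z')$ be an independent copy. By the inequalities of Jensen and Minkowski,
$$\operatorname{dis}_p(\gamma)\le\|\omega(x,x')-\omega(z,x')\|_p+\|\omega(z,x')-\omega(z,z')\|_p .$$
Integrating first in $x'$ bounds the first term by $\|\rho(x,z)\|_p$. Integrating first in $z$ bounds the second by $M^{1/p}\|\rho(x',z')\|_p$. ∎

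## 3 Invariants and two-sided bounds

### 3.1 A complete invariant

A *seed* is a quadruple $(s,u,v,w)$. We draw it at random so that $(s^p,u,v,w)$ is uniform on
$$[1,2^p)\times[0,1)\times[\tfrac12,\tfrac34)\times[0,1).$$

Given a scale $\tau$ and a seed, form the cluster tree of $X$. For leaves $\lambda,\lambda'$ of levels $j,k$, define the integer $h=h(\lambda,\lambda')$ by
$$m_h=m_jm_k,\qquad\text{equivalently}\qquad 2^h=2^{j+k}/\tau .$$
Let $a(\lambda,\lambda')$ be the $v$-quantile of $\omega$ under $\mu^{\otimes2}$ conditioned on $\lambda\times\lambda'$.

**Definition 4 (Sketch).** The *sketch* of $X$ is the isomorphism class of the set of leaves, equipped with the following integer labels.

- **(L1)** The whole set carries the label $\lfloor U+w\rfloor$.
- **(L2)** Each leaf carries its level.
- **(L3)** Each ordered pair $(\lambda,\lambda')$ of distinct leaves carries $j$ and $\lfloor\mu(A)/m_j+w\rfloor$. Here $A$ is the highest cluster that contains $\lambda$ but not $\lambda'$, and $j$ is its level.
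- **(L4)** Each ordered pair $(\lambda,\lambda')$ of leaves, possibly equal, carries
$$\big\lfloor16\,F_X\big(a(\lambda,\lambda')+R_h\big)/m_h+w\big\rfloor,\qquad h=h(\lambda,\lambda').$$

The levels in (L2) and (L3) determine the cluster tree. By Lemma 1(c), splitting a network does not change its sketch for any scale or seed.

Let $\mathcal S$ be the countable set of possible sketches. Let $\Sigma_\tau(X)\in\ell^1(\mathcal S)$ be the law of the sketch of $X$ at scale $\tau$. Put $q=p$ if $p>1$, and $q=\infty$ if $p=1$.

**Definition 5 (The invariant).** Set
$$\Phi(X)=\Big(Q_X,\ \big(\tau\,[\Sigma_\tau(X)-\Sigma_\tau(N_1(0))]\big)_{\tau\in\mathbb D}\Big)\ \in\ L^p(0,1)\oplus_p\ell^q\big(\mathbb D;\ell^p(\mathcal S)\big).$$

To see that the norm is finite, suppose that $\tau\ge4\max|\omega_X|$. Then $\operatorname{diam}X\le\tau$, so $X$ is the only leaf, and the value of $F_X$ in (L4) is $1$. Thus $X$ and $N_1(0)$ have the same sketch for every seed, and the term at scale $\tau$ vanishes. Each remaining term has norm at most $2\tau$. For $p=2$, the target is a Hilbert space.

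**Theorem 5 (Two-sided bounds).** *Let $X,Y$ be networks, and let $n=\min(|X|,|Y|)$. Then*
$$C^{-1}n^{-6}\,\|\Phi(X)-\Phi(Y)\|\ \le\ d_{\mathcal N,p}(X,Y)\ \le\ C\,n^{13-9/p}\,\|\Phi(X)-\Phi(Y)\|.$$
*In particular, $\Phi(X)=\Phi(Y)$ if and only if $X$ and $Y$ are weakly isomorphic. For $p=2$, the map $\Phi$ embeds the weak isomorphism classes of networks with at most $n$ nodes into Hilbert space with distortion $O(n^{29/2})$.*

**Remark 6 (Network retrieval).** Let $p=2$, and let the query $X$ have $n$ nodes. A $c$-approximate nearest neighbor of $\Phi(X)$ among $\Phi(Y_1),\dots,\Phi(Y_N)$ gives an $O(cn^{29/2})$-approximate GW nearest neighbor of $X$, whatever the sizes of the $Y_i$. So retrieval reduces to Euclidean nearest neighbor search, for which query time sublinear in $N$ is available [HIM12].

**Remark 7 (The role of ranks).** Adding a constant to $\omega_X$ changes none of the sketches. If (L4) recorded rounded weights, a small translation would be detected at every larger scale, and the sum over scales would diverge. With ranks, the translation is detected only once, by $Q_X$.

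**Example 8 (The target must be infinite-dimensional).** For $k\ge1$, let $X_k$ have two nodes, with masses $2^{-kp}$ and $1-2^{-kp}$. Give the first row the constant weight $2^k$ and the second row the weight $0$. Then $d_{\mathcal N,p}(X_k,N_1(0))=\frac12$, while (SLB) gives $d_{\mathcal N,p}(X_k,X_{k'})\ge\frac14$ for $k\ne k'$. An infinite bounded separated set has no bi-Lipschitz embedding into a finite-dimensional normed space. Amir and Dym [AD25] prove a related impossibility for the Wasserstein distance.

The proof of Theorem 5 has three parts. A small network has few sketches (Lemma 9), nearby networks usually have the same sketch (Proposition 10), and a shared sketch yields a good coupling (Proposition 12).

For an $n$-node network $X$, let $V$ consist of all values of $\rho$ and all absolute differences of two weights. Then $0\in V$ and $|V|\le2n^4$.

**Lemma 9.** *If $|X|=n$, then at each scale the seed space splits, up to a null set, into at most $Cn^{12}$ boxes on which the sketch is constant.*

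*Proof.* We subdivide the four coordinates in turn.

Cut the range of $s$ wherever some $R_j$ belongs to $V$. Each positive element of $V$ gives one cut. Between cuts, all comparisons of a radius $R_j$ with a distance or a difference of weights are fixed.

The function $\kappa_{R_j}$ is determined by the relations $\{\rho\le R_j\}$ and $\{\rho\le R_{j+1}\}$, which increase with $j$. So it takes at most $2n^2+1$ forms, and there are $O(n^4)$ critical numbers over all levels. The intervals $[m_j,2m_j)$ are disjoint, so each critical number equals $\theta_j$ for at most one pair $(j,u)$. After $O(n^4)$ cuts in $u$, the tree is fixed.

The blocks $\lambda\times\lambda'$ are disjoint subsets of $X^2$, so $n^2$ cuts in $v$ fix all the quantiles. Finally, at most $2n^2+1$ numbers are rounded, and each gives one cut in $w$. ∎

### 3.2 Stability of sketches

**Proposition 10.** *Let $|X|=n$, and let $Y$ be any network. Let $P_\tau$ be the probability that $X$ and $Y$ have different sketches at scale $\tau$ when the same random seed is used for both. Then*
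$$\big\|(\tau P_\tau)_{\tau\in\mathbb D}\big\|_{\ell^q}\le Cn^6\,d_{\mathcal N,p}(X,Y).$$

We first estimate how much mass a perturbation can move across a random radius.

**Lemma 11.** *Let $\delta>0$ and $t_0\ge0$. Let $e\ge0$ be a random variable with $\|e\|_p\le2\delta$, and put $G(t)=\Pr(e\ge t)$. Define*
$$I_{e,t_0}(\tau)=\int_0^\infty\min\Big\{1,\ \Big(\frac R\tau\Big)^pG\Big(\frac{|R-t_0|}2\Big)\Big\}\frac{dR}R .$$
*Then the sequence $\tau I_{e,t_0}(\tau)$, indexed by the scales $\tau\ge\delta$, has $\ell^q$ norm at most $C\delta$.*

*Proof.* The region $|R-t_0|\ge R/2$ contributes at most
$$\tau^{-p}\int_0^\infty R^{p-1}G(R/4)\,dR\le C(\delta/\tau)^p$$
to the integral. The sequence $\tau(\delta/\tau)^p$, $\tau\ge\delta$, has $\ell^q$ norm at most $C\delta$.

The remaining region is $2t_0/3<R<2t_0$, so we may assume $t_0>0$. Put $m=(\tau/2t_0)^p$. Let $e^*$ be the decreasing rearrangement of $e$, extended by zero to $(0,\infty)$, and let $e^{**}(m)=m^{-1}\int_0^me^*$. This region contributes at most
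$$\frac6{t_0}\int_0^\infty\min\{1,G(t)/m\}\,dt=\frac6{t_0}\,e^{**}(m)=\frac{12}\tau\,m^{1/p}e^{**}(m).$$

If $p=1$, then $m\,e^{**}(m)\le\|e\|_1$, as required. If $p>1$, the values of $m$ form a geometric sequence with ratio $2^p$. Since $e^{**}$ is nonincreasing, Hardy's inequality gives
$$\sum_m m\,e^{**}(m)^p\le2\sum_m\int_{m/2}^m(e^{**})^p\le2\int_0^\infty(e^{**})^p\le2\Big(\frac p{p-1}\Big)^p\|e\|_p^p .\qquad∎$$

*Proof of Proposition 10.* Let $\pi$ be an optimal coupling, with support $Z$ and distortion $\delta=2d_{\mathcal N,p}(X,Y)$. Pull $\omega_X,\omega_Y$ back to weights $\omega_1,\omega_2$ on $(Z,\pi)$. The resulting networks are splittings of $X$ and $Y$, so it suffices to compare their sketches. Indices $1,2$ will refer to these two networks. They coincide if $\delta=0$, so assume $\delta>0$.

**Step 1: exceptional sets.** Let $e(z)$ be the distance between the two profiles of $z\in Z$. Put $e'(\zeta)=|\omega_1(\zeta)-\omega_2(\zeta)|$ for $\zeta\in Z^2$. Then $\|e\|_p\le2\delta$ and $\|e'\|_p=\delta$, and
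$$|\rho_1(z,z')-\rho_2(z,z')|\le e(z)+e(z').$$
Let $g_j$ be the distance from $\{R_j,R_{j+1}\}$ to the set $V$ associated with $X$. Define
$$D_j=\{z:2e(z)\ge g_j\},\qquad D'_j=\{\zeta:2e'(\zeta)\ge g_j\},$$
$$b_j=\pi(D_j)+\pi^{\otimes2}(D'_j),\qquad \beta=\sum_j\min\{1,b_j/m_j\}.$$
These objects depend on the seed only through $s$. They have two properties.

- **(i)** If $z,z'\notin D_j$ and $R\in\{R_j,R_{j+1}\}$, then $\rho_1(z,z')\le R$ exactly when $\rho_2(z,z')\le R$.
- **(ii)** If $\zeta,\zeta'\notin D'_j$, then $\omega_1(\zeta')-\omega_1(\zeta)\le R_j$ exactly when $\omega_2(\zeta')-\omega_2(\zeta)\le R_j$.

In both cases, the first quantity is at distance at least $g_j$ from the threshold, and the second differs from the first by less than $g_j$. For a negative difference in (ii), this uses $0\in V$, which gives $g_j\le R_j$.

The random variable $R_j$ has density at most $2p/R$ at each $R\in[2^j,2^{j+1})$. Also $1/m_j\le(R_j/\tau)^p\le(R_{j+1}/\tau)^p$. A union bound over $V$ and the two radii therefore gives
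$$\mathbb E\beta\le4p\sum_{t_0\in V}\big(I_{e,t_0}(\tau)+I_{e',t_0}(\tau)\big).\tag{2}$$

We will prove that
$$\Pr(\text{the sketches differ}\mid s)\le Cn^2\beta.\tag{3}$$
Given (3), the scales $\tau\ge\delta$ contribute at most $Cn^6\delta$ to the norm, by (2) and Lemma 11. The smaller scales contribute at most $2\delta$, because $P_\tau\le1$. So (3) implies the proposition.

The bound (3) is trivial if $\beta>1/8$. We now fix $s$ with $\beta\le1/8$, so that $\beta=\sum_jb_j/m_j$.

**Step 2: the trees agree.** Let $z,z'\notin D_j$. By (i), the two networks have the same $R_j$-chains from $z$ to $z'$ that avoid $D_j$. If a set meets all chains in one network, its union with $D_j$ therefore meets all chains in the other. Hence
$$|\kappa_{1,R_j}(z,z')-\kappa_{2,R_j}(z,z')|\le b_j.\tag{4}$$

Exclude those $u$ for which some $\theta_j$ lies within $b_j$ of a critical number of $X$ of level $j$. The excluded set has probability at most $4n^2\beta$. Fix any other $u$.

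By (4), the two equivalence relations of level $j$ agree outside $D_j$, and so do their domains. The classes not contained in $D_j$ thus form pairs $A_1,A_2$ with
$$A_1\setminus D_j=A_2\setminus D_j,\qquad|\pi(A_1)-\pi(A_2)|\le b_j.\tag{5}$$
Since $\pi(A_1)$ is a critical number, $A_1$ is a cluster exactly when $A_2$ is. A class contained in $D_j$ is too light to be a cluster. We obtain a bijection between the clusters at each level.

This bijection preserves parents. Indeed, a cluster $A_1$ of level $j$ has mass greater than $m_j>b_j+b_{j+1}$, so it contains a point outside $D_j\cup D_{j+1}$. That point lies both in $A_2$ and in the partner of the parent of $A_1$.

So the trees are isomorphic, with levels preserved, and each has at most $n$ leaves. By (5), we have $|U_1-U_2|\le\beta$, and the numbers rounded in (L3) differ by at most $\beta$.

**Step 3: the ranks are close.** Consider corresponding pairs of leaves $(\lambda_i,\lambda_i')$, $i=1,2$, with levels $j,k$ and index $h$. Let $\eta_i$ be $\pi^{\otimes2}$ conditioned on $\lambda_i\times\lambda'_i$. By (5), the set
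$$E=\big((\lambda_1\setminus D_j)\times(\lambda'_1\setminus D_k)\big)\setminus D'_h$$
lies in both blocks. Since $\pi(\lambda_i)>m_j$ and $\pi(\lambda'_i)>m_k$,
$$\eta_i(E)\ge1-\frac{b_j}{m_j}-\frac{b_k}{m_k}-\frac{b_h}{m_h}\ge1-3\beta.$$
Both $\eta_i$ are therefore within $3\beta$, in total variation, of $\pi^{\otimes2}$ conditioned on $E$.

Put $\phi_i(\zeta)=F_i(\omega_i(\zeta)+R_h)$ and $H_i(t)=\eta_i(\phi_i\le t)$. By (ii), $|\phi_1-\phi_2|\le b_h$ on $E$. It follows that for all $t$,
$$H_2(t+b_h)\ge H_1(t)-6\beta,\qquad H_1(t+b_h)\ge H_2(t)-6\beta.\tag{6}$$

The blocks are disjoint and the first network is a splitting of $X$. Summed over all pairs of leaves, the number of values taken by $H_1$ is thus at most $2n^2$. Exclude those $v$ that lie within $6\beta$ of one of these values. This has probability at most $Cn^2\beta$.

For any other $v$, let $t_i$ be the $v$-quantile of $\phi_i$ under $\eta_i$. Then $H_1(t_1)>v+6\beta$, so (6) gives $t_2\le t_1+b_h$. Also $H_1(t_2+b_h)\ge v-6\beta$. By the choice of $v$, this forces $H_1(t_2+b_h)>v$, and so $t_1\le t_2+b_h$.

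Since $\phi_i$ is a nondecreasing function of $\omega_i$, we have $t_i=F_i(a(\lambda_i,\lambda'_i)+R_h)$. The numbers rounded in (L4) thus differ by at most $16b_h/m_h\le16\beta$.

**Step 4: rounding.** At most $2n^2+1$ pairs of numbers are rounded, and each pair differs by at most $16\beta$. For real $t,t'$, we have $\Pr(\lfloor t+w\rfloor\ne\lfloor t'+w\rfloor)\le|t-t'|$. So all labels agree outside a set of $w$ of probability at most $Cn^2\beta$. This proves (3). ∎

### 3.3 Recovering a coupling from a sketch

**Proposition 12.** *Let $|X|=n$. Suppose that $X$ and $Y$ have the same sketch at scale $\tau$, possibly for different seeds. Then there is a coupling $\pi$ of $\mu_X$ and $\mu_Y$ with*
$$\operatorname{dis}_p(\pi)\le Cn^{1+3/p}\big(\tau+\operatorname{SLB}(X,Y)\big).$$

*Proof.* If two numbers have the same rounded value, even for different offsets $w$, they differ by less than $2$. Lemma 3(a) and (L1) therefore give $U_X,U_Y\le6n$. By Lemma 3(c), clusters of level $j$ have diameter at most $Cn2^j$ in both networks. This is why the size of $Y$ does not enter.

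Use the common sketch to identify the two trees. Write $L$ for their set of leaves, and $j(\lambda)$ for the level of a leaf. For a cluster $A$, let $L_A$ be the set of leaves it contains, and let $\mu_X(A),\mu_Y(A)$ be its masses in the two networks.

**Step 1: moving mass to the leaves.** For each $x\in X$, choose a leaf $f_X(x)$ inside the cluster of level $j(x)$ that contains $x$. Let $\nu_X=(f_X)_*\mu_X$, and define $f_Y,\nu_Y$ in the same way. Lemma 3(b) gives
$$\sum_x\mu_X(x)\,\hat\rho(x,f_X(x))^p\le(Cn)^p\tau^p\sum_x\frac{\mu_X(x)}{m_{j(x)}}\le Cn^{p+1}\tau^p,\tag{7}$$
and the same bound holds for $Y$. Since $j(y)\ge j(f_Y(y))$, it also gives
$$\sum_{\lambda\in L}\frac{\nu_Y(\lambda)}{m_{j(\lambda)}}\le Cn.\tag{8}$$
A leaf has mass greater than $m_{j(\lambda)}$ in each network. So Lemma 4 applies to both $X$ and $Y$, with $\nu=\nu_Y$ and $M=Cn$.

**Step 2: correcting the masses.** Let $A$ have level $j$. If $x\in A$, then $f_X(x)\in L_A$. If $x\notin A$ and $f_X(x)\in L_A$, then $j(x)>j$. Hence
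$$0\le\nu_X(L_A)-\mu_X(A)\le\mu_X(X\setminus K_j)\le6nm_j,$$
and likewise for $Y$. If $A$ has a sibling, its mass is recorded in (L3), and we conclude that
$$|\nu_X(L_A)-\nu_Y(L_A)|\le8nm_j.\tag{9}$$
At most $2n$ clusters have a sibling.

Couple $\nu_X$ with $\nu_Y$ by working up the tree. At each cluster $A$, match as much of the still unmatched mass within $L_A$ as possible. The mass sent out of $L_A$ is then $(\nu_X(L_A)-\nu_Y(L_A))_+$.

Charge a transfer from $\lambda$ to $\lambda'\ne\lambda$ to the highest cluster $A$ that contains $\lambda$ but not $\lambda'$. This cluster has a sibling. If its level is $j$, both leaves lie in its parent, whose diameter in $X$ is at most $Cn2^j$. By (9), the sum over all transfers of the mass times the $p$th power of this diameter is at most $Cn^{p+2}\tau^p$.

Compose $f_X$ with this coupling. Using (7), we obtain a coupling $\gamma$ of $\mu_X$ and $\nu_Y$ with $\|\hat\rho\|_{L^p(\gamma)}\le Cn^{1+2/p}\tau$. By Lemma 4, $\gamma$ couples $X$ to $(L,\bar\omega_X,\nu_Y)$ with distortion at most $Cn^{1+3/p}\tau$. By (7) and Lemma 4, the map $f_Y$ couples $Y$ to $(L,\bar\omega_Y,\nu_Y)$ within the same bound.

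**Step 3: recovering the weights.** Fix leaves $\lambda,\lambda'$ with levels $j,k$ and index $h$. Work first in either one of the two networks, and write $a=a(\lambda,\lambda')$. Draw $\zeta,\zeta'$ independently from $\mu^{\otimes2}$ conditioned on $\lambda\times\lambda'$. Changing one argument of $\omega$ at a time gives
$$\|\omega(\zeta)-\omega(\zeta')\|_p\le\frac{\operatorname{diam}\lambda}{\mu(\lambda')^{1/p}}+\frac{\operatorname{diam}\lambda'}{\mu(\lambda)^{1/p}}\le Cn2^h .$$
Since $v\in[\frac12,\frac34)$, we have $\Pr(\omega(\zeta')\le a)\ge\frac12$ and $\Pr(\omega(\zeta')\ge a)\ge\frac14$. Restricting to the event that $a$ lies between $\omega(\zeta)$ and $\omega(\zeta')$ yields
$$|\bar\omega(\lambda,\lambda')-a|\le\|\omega(\zeta)-a\|_p\le Cn2^h.\tag{10}$$

By Markov's inequality, there is a constant $C_1$, depending only on $p$, such that $\omega(\zeta)\in[a-C_1n2^h,a]$ with probability at least $\frac14$. The block has mass greater than $m_h$. With $r_0=F(a+R_h)$, it follows that $r_0\ge m_h/4$ and
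$$a-C_1n2^h\le Q(r)\le a+2^{h+1}\qquad\text{for }r\in(r_0-m_h/4,\ r_0].\tag{11}$$

By (L4), the values of $r_0$ for $X$ and $Y$ differ by less than $m_h/8$. The two intervals in (11) thus overlap in length at least $m_h/8$. At some point $r$ of the overlap,
$$|Q_X(r)-Q_Y(r)|\le(8/m_h)^{1/p}\operatorname{SLB}(X,Y).$$
Combine this with (10), (11) and $2^h=\tau m_h^{-1/p}$ to get
$$|\bar\omega_X(\lambda,\lambda')-\bar\omega_Y(\lambda,\lambda')|\le\frac{C\big(n\tau+\operatorname{SLB}(X,Y)\big)}{(m_{j(\lambda)}m_{j(\lambda')})^{1/p}} .$$

By (8), the diagonal coupling of $(L,\bar\omega_X,\nu_Y)$ and $(L,\bar\omega_Y,\nu_Y)$ has distortion at most $Cn^{2/p}(n\tau+\operatorname{SLB}(X,Y))$. Gluing it to the two couplings from Step 2 completes the proof. ∎

*Proof of Theorem 5.* Assume $|X|=n$, and write $d=d_{\mathcal N,p}(X,Y)$. Using the same seed for both networks shows that
$$\|\Sigma_\tau(X)-\Sigma_\tau(Y)\|_{\ell^p}\le\|\Sigma_\tau(X)-\Sigma_\tau(Y)\|_{\ell^1}\le2P_\tau.$$
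The first inequality of the theorem now follows from Proposition 10 and (SLB).

For the second, assume $d>0$, and let $B=Cn^{1+3/p}$ be the factor in Proposition 12. If $\operatorname{SLB}(X,Y)\ge d/(2B)$, the first coordinate of $\Phi$ already gives the bound.

Otherwise, choose a scale with $d/(4B)\le\tau<d/(2B)$. Then $B(\tau+\operatorname{SLB}(X,Y))<d$. By Proposition 12, $\Sigma_\tau(X)$ and $\Sigma_\tau(Y)$ have disjoint supports. By Lemma 9, the first support has at most $Cn^{12}$ elements. Hölder's inequality gives
$$\|\Phi(X)-\Phi(Y)\|\ge\tau\,\|\Sigma_\tau(X)\|_{\ell^p}\ge\frac d{4B}\,(Cn^{12})^{1/p-1}\ge\frac{d}{Cn^{13-9/p}} .\qquad∎$$

## 4 Computational aspects

In this section $p$ is a fixed positive integer, masses and weights are rational, and $b$ is the bit length of the input. We use two known results.

- Isomorphism testing and canonical forms for graphs on $k$ vertices can be computed in time $\exp((\log k)^{O(1)})$ [Bab16, Bab19].
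- The minimum of a rational quadratic function over a rational polytope is attained at a rational point of polynomial bit length [Vav90].

Applied to $\operatorname{dis}_p^p$, the second result shows that a nonzero value of $d_{\mathcal N,p}$ is at least $2^{-b^{O(1)}}$.

**Theorem 13.** *The following hold, with deterministic algorithms in (a) and (b).*

*(a) The vector $\Phi(X)$ can be computed to norm error $\varepsilon\in(0,1)$ in time polynomial in $b$ and $\log(1/\varepsilon)$, given an oracle for any complete invariant of graphs on $|X|^{O(1)}$ vertices.*

*(b) Let $n=\min(|X|,|Y|)$. A coupling with distortion at most $Cn^{7+3/p}\,d_{\mathcal N,p}(X,Y)$ can be computed in time polynomial in $b$, given an isomorphism oracle for graphs on $n^{O(1)}$ vertices. Without an oracle, the time is $b^{O(1)}\exp((\log n)^{O(1)})$.*

*(c) Graph isomorphism reduces in polynomial time to approximating $d_{\mathcal N,p}$ within any finite factor.*

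*Proof.* We first list the sketches of a network at scale $\tau=2^i$, together with their probabilities. Only $(b+|i|)^{O(1)}$ levels lie between the last level without clusters and the first at which the whole network is a cluster. The values of $\rho^p$ are rational. Each value of $\kappa_R$ is a minimum vertex cut, found by one maximum flow computation. The infinite tail of the sum $U$ is a geometric series.

In the coordinates $(s^p,u,v,w)$, the cuts in Lemma 9 are rational and have polynomial bit length. We can therefore list the boxes, their probabilities, and a representative of each sketch in time $(b+|i|)^{O(1)}$.

A representative with $k$ leaves is a labeled complete digraph. It is described by the sorted list of its labels and by the digraph in which each label is replaced by its position in that list. The standard gadgets encode this colored digraph as a simple graph on $k^{O(1)}$ vertices. So a complete graph invariant gives a canonical name to each element of $\mathcal S$. An isomorphism oracle decides whether two sketches are equal, and finds an isomorphism by the usual self-reduction.

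For (a), compute $Q_X$ by sorting. The scales $\tau\ge4\max|\omega_X|$ contribute nothing, and the scales $\tau\le\varepsilon/4$ contribute at most $\varepsilon$ in total. Compute the terms at the remaining scales exactly.

For (b), first merge the nodes at profile distance zero within each network. Two networks at distance zero have a common splitting, namely the support of an optimal coupling. Hence $d=d_{\mathcal N,p}(X,Y)$ vanishes exactly when some bijection between the merged networks preserves masses and weights. The oracle settles this case.

Now let $d>0$. Start at a scale so large that both networks have the sketches of $N_1(0)$. Replace $\tau$ by $\tau/2$ as long as $\tau>\operatorname{SLB}(X,Y)$ and the supports of $\Sigma_{\tau/2}(X)$ and $\Sigma_{\tau/2}(Y)$ meet. Only sketches with at most $n$ leaves need to be compared.

While the process continues, Proposition 12 gives $d\le Cn^4\tau$. It therefore stops after polynomially many rounds. At the final scale, either $\tau\le\operatorname{SLB}(X,Y)\le2d$ or $P_{\tau/2}=1$. By Proposition 10, $\tau\le Cn^6d$ in both cases. The construction in Proposition 12 takes polynomial time and returns the required coupling.

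For (c), give a graph the uniform measure, with weight $0$ on the diagonal, $1$ on edges, and $2$ on non-edges. Distinct vertices have distinct profiles. Two such networks are thus at distance zero exactly when the graphs are isomorphic. ∎

## 5 Discussion

The distribution of edge weights is one of the simplest invariants in [CM19]. Once combined with cluster sketches, it determines the GW distance between finite networks up to a polynomial factor. Graph isomorphism is the only obstacle to reaching this accuracy in polynomial time, even though exact computation is NP-hard.

The result has limits. The exponents are large and have not been optimized, so the construction is not yet a practical method. The Lipschitz constant of $\Phi$ depends on the size of the smaller network, whereas the lower bounds of [CM19] have absolute constants. The case $p=\infty$ and infinite networks are not treated. It would be interesting to know whether an invariant with the same running time can have an absolute Lipschitz constant and still satisfy a polynomial reverse bound.
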